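# The weak Bolzano–Weierstraß principle without Σ⁰₂-bounding: separating COH, CRT²₂ and CADS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer proved that the weak Bolzano–Weierstraß principle is equivalent over RCA₀ to the strong cohesive principle, that is, to COH + BΣ⁰₂. We show that BΣ⁰₂ can be replaced by the strictly weaker Σ⁰₂ weak pigeonhole principle. After this replacement, COH can no longer be weakened to the cohesive Ramsey theorem CRT²₂. We also show that the Bolzano–Weierstraß principle for Dedekind cuts, which is equivalent to CADS, does not imply CRT²₂. Thus neither of the implications COH ⇒ CRT²₂ ⇒ CADS reverses over RCA₀, or even over WKL₀. This settles questions left open by Hirschfeldt and Shore in 2007.

## 1. Introduction

### 1.1 The principles

Within arithmetic, "infinite" means unbounded.

- **BW_weak.** For every sequence $(x_j)$ of rationals in $[0,1]$ there is an infinite $S$ such that $(x_j)_{j\in S}$ is Cauchy. No rate is required.
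- **BW_cut.** For every such sequence there is an infinite $S$ such that, for each rational $q$, the truth value of $x_j<q$ is eventually constant on $S$.
- **COH.** For every sequence of sets $(R_i)$ there is an infinite $S$ such that, for each $i$, the truth value of $j\in R_i$ is eventually constant on $S$. Such an $S$ is called *cohesive*.
- **CRT²₂.** For every $c:[\mathbb N]^2\to2$ there is an infinite $S$ on which $c$ is *stable*: for each $x\in S$, the function $c(x,\cdot)$ is eventually constant on $S$.
- **CADS.** Every linear order on $\mathbb N$ has an infinite suborder in which each element has finitely many predecessors or finitely many successors.
- **Σ⁰₂-separation.** Any two disjoint $\Sigma^0_2$-definable sets are separated by a $\Delta^0_2$-definable set.
- **WPHP.** For no $a\ge1$ is there a $\Sigma^0_2$-definable injection from $[0,2a)$ into $[0,a)$.

CADS is often stated as the existence of a suborder of type $\omega$, $\omega^*$ or $\omega+\omega^*$. This is equivalent over RCA₀, since a suborder as above has one of these types after deleting a finite initial or final segment.

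### 1.2 Previous results

Kreuzer [15] proved that BW_weak is instance-wise equivalent over RCA₀ to the strong cohesive principle StCOH. Hirschfeldt and Shore [11] proved that StCOH is equivalent to COH + BΣ⁰₂. They also showed that

$$\mathsf{COH}\Rightarrow\mathsf{CRT}^2_2\Rightarrow\mathsf{CADS}$$

over RCA₀, and that both implications reverse under BΣ⁰₂. Belanger [2] proved that COH implies Σ⁰₂-separation over RCA₀, again with a reversal under BΣ⁰₂. So the known classification is

$$\mathsf{BW}_{\rm weak}\iff P+\mathsf B\Sigma^0_2\qquad\text{for }P\in\{\mathsf{COH},\ \mathsf{CRT}^2_2,\ \mathsf{CADS},\ \Sigma^0_2\text{-separation}\}.\tag{1}$$

Weihrauch versions of Kreuzer's theorems appear in [4, 5], and further analytic equivalents of StCOH in [9].

Hirschfeldt and Shore left the two reversals over RCA₀ open; see [1] for a recent mention of the problem for CADS and COH. No ω-model can separate these principles. Over the weaker theory RCA₀\*, CRT²₂ does not imply COH [8]. That separation uses the failure of Σ⁰₁-induction, and Sun [18] showed that COH implies Σ⁰₁-induction over RCA₀\*.

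Finally, WPHP is strictly weaker than BΣ⁰₂ over RCA₀, by Belanger, Chong, Wang, Wong and Yang [3].

### 1.3 New results

**Theorem A.** *Over RCA₀, BW_weak is equivalent to COH + WPHP. Over RCA₀ + WPHP, the principles BW_weak and COH are instance-wise equivalent: from an instance of either, one uniformly computes an instance of the other, every solution of which solves the original instance.*

**Theorem B.** *There is a model of WKL₀ + WPHP + CRT²₂ in which Σ⁰₂-separation fails. In particular, COH and BW_weak fail in it.*

**Theorem C.** *There is a model of WKL₀ + CADS in which CRT²₂ fails.*

Theorem A sharpens Kreuzer's theorem. Theorem B shows that, in contrast with (1), COH cannot be replaced in Theorem A by CRT²₂ or CADS. Together with Proposition 1 below, we obtain the following.

**Corollary.** *Over RCA₀, each one-way implication in*

$$\mathsf{BW}_{\rm weak}\Rightarrow\mathsf{COH}\Rightarrow\mathsf{CRT}^2_2\Rightarrow\mathsf{CADS}\Leftrightarrow\mathsf{BW}_{\rm cut}$$

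*is strict.*

Strictness of the first implication was known, because COH does not imply BΣ⁰₂ [6]. Strictness of the other two is new.

For Theorems B and C we start with a model of arithmetic whose bounded parts are $\aleph_1$-saturated. We choose its second-order part in a set-theoretic forcing extension, using Sacks forcing for Theorem B and Cohen forcing for Theorem C. The conclusions are consistency statements for recursively axiomatized theories. They are therefore absolute, and are theorems of ZFC.

Some of the ideas come from earlier work. The use of an ω-sequence of reflecting cuts is inspired by Chong, Slaman and Yang [7]. Section 4 uses a many-sided form of Seetapun's disjunctive argument [17, 6]. Property (H2) below is an analogue of the covering of new reals by ground-model homogeneous sets in Sacks extensions [10].

## 2. Arguments in RCA₀

**Proof of Theorem A.** The instance below, which lists all subsets of a finite set, resembles one in [18]. Ranking elements by their settling times is a device from [3].

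Work in RCA₀ + WPHP. Given $(x_j)$, let $f_n(j)=\lfloor2^nx_j\rfloor$ and

$$R_{n,Y}=\{j:f_n(j)\in Y\}\qquad(Y\subseteq\{0,\dots,2^n\}).$$

Let $S$ be an infinite cohesive set for this family. Fix $n$, put $a=2^n+1$, and let

$$U_t=\{f_n(j):j\in S,\ j\ge t\}.$$

Each finite sequence $(U_0,\dots,U_t)$ exists by bounded $\Sigma^0_1$-comprehension. It suffices to show that some $U_t$ is a singleton, since then $|x_j-x_{j'}|<2^{-n}$ for all $j,j'\ge t$ in $S$.

Suppose instead that $|U_t|\ge2$ for all $t$. Say that $Y\subseteq[0,a)$ is *decided at $t$* if $U_t\subseteq Y$ or $U_t\cap Y=\emptyset$. This is a $\Pi^0_1$ property, and it persists as $t$ grows. By cohesiveness and IΣ⁰₁, each $Y$ is decided at a least time $t(Y)$.

Order the sets $Y$ first by $t(Y)$ and then by code. Let $g(Y)$ be the number of predecessors of $Y$. This number is computed from $(U_0,\dots,U_t)$ for any $t\ge t(Y)$. Correctness of such a sequence is the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ statement. Hence $g$ is a $\Sigma^0_2$-definable injection.

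The number of sets decided at $t$ is $2\cdot2^{a-|U_t|}\le2^{a-1}$. So $g$ maps $2^a$ objects into $[0,2^{a-1})$, contradicting WPHP.

The reverse reduction is Kreuzer's. Given $(R_i)$, put $x_j=\sum_{i\le j}2R_i(j)3^{-i-1}$. If $j,j'\ge i$ and $R_i(j)\ne R_i(j')$, then $|x_j-x_{j'}|\ge3^{-i-1}$. Thus the index set of a Cauchy subsequence is cohesive.

Finally, over RCA₀, BW_weak implies COH + BΣ⁰₂ by (1), and hence COH + WPHP. ∎

**Proposition 1.** *RCA₀ proves that BW_cut and CADS are equivalent.*

*Proof.* Assume BW_cut. Embed a given linear order into $\mathbb Q\cap(0,1)$ by a map $j\mapsto x_j$. A solution $S$ of BW_cut solves CADS, as one sees by taking $q=x_i$ for $i\in S$.

Conversely, given $(x_j)$, order the indices lexicographically by $(x_j,j)$, and let $S$ solve CADS. If $S$ does not solve BW_cut, then for some $q$ both $S_0=\{j\in S:x_j<q\}$ and $S\setminus S_0$ are infinite. Each element of $S_0$ then has finitely many predecessors in $S$. Let $q'$ be rational. If some $i\in S_0$ has $x_i\ge q'$, then only finitely many $j\in S_0$ have $x_j<q'$. Otherwise all of them do. So $S_0$ solves BW_cut. ∎

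## 3. A model of arithmetic and its good sets

### 3.1 The model

Work in a ground universe $V$ of ZFC. The MacDowell–Specker theorem in its conservative form [14, §2.2] says that every model $K$ of PA has a proper elementary end extension whose definable sets have $K$-definable traces on $K$. Iterate it to obtain

$$\omega=K_0\prec K_1\prec\cdots.$$

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and put

$$M_n=K_n^\omega/\mathcal U,\qquad M=\bigcup_{n\in\omega}M_n.$$

Each $M_n$ is an $\aleph_1$-saturated proper elementary initial segment of $M$. Fix a cofinal sequence $0=a_0<a_1<\cdots$ in $M$.

A set, function or sequence is *coded* if it is finite in the sense of $M$. We identify coded objects with their codes. Strings are coded binary strings, and $2^l$ also denotes the set of strings of length $l$. From now on, the indices $m,n$ range over the standard $\omega$.

We use two properties of $M$.

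**(M1)** *A countable family in $V$ of coded sets with the finite intersection property has nonempty intersection.*

Intersect all the sets with one member of the family. The resulting sets are coded in a single $M_n$, and saturation applies.

**(M2)** *If $F$ is a coded relation, then $(M_n,F\cap M_n)$ satisfies induction for all formulas.*

By Łoś's theorem, this structure is an ultraproduct of expansions of $K_n$ by traces of sets coded in some $K_m$. These traces are definable in $K_n$.

From now on we work in a forcing extension $W$ of $V$. The structure $M$ is unchanged, and (M2) remains true. We apply (M1) only to families in $V$.

### 3.2 Good sets

A set $A\subseteq M$ is *amenable* if $A{\restriction}t$ is coded for every $t\in M$. For a string $\alpha$, write $\Phi_e^\alpha{\downarrow}$ if oracle machine $e$ halts on empty input within $|\alpha|$ steps, with all queries below $|\alpha|$.

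An amenable $A$ *reflects at $n$* if, for every $e\in M_n$,

$$\exists t\in M\ \Phi_e^{A\restriction t}{\downarrow}\quad\Longrightarrow\quad\exists t\in M_n\ \Phi_e^{A\restriction t}{\downarrow}.$$

It is **good** if it reflects at infinitely many $n$. The empty set is good, by elementarity. "$A$-computable" means $\Delta_1(A)$-definable in $M$ with parameters.

**Lemma 2.** *Let $A$ be good.*

1. *If $A$ reflects at $n$, then every nonempty $\Sigma_1(A)$ set defined with parameters in $M_n$ meets $M_n$.*
2. *Every bounded $\Sigma_1(A)$ set is coded. Hence $M$ with the $A$-computable sets satisfies RCA₀.*
3. *Every bounded $\Sigma_2(A)$ set is the union of an increasing ω-sequence of coded sets.*

*Proof.* For (1), apply reflection to the machine that searches in increasing order for an element together with a witness.

For (2), take $n$ such that $A$ reflects at $n$ and $M_n$ contains the bound and the parameters. By (1), the witnesses may be bounded by any $b\in M\setminus M_n$. The set is then definable from a coded initial segment of $A$.

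For (3), bound the outer existential quantifier by $a_m$ and use (2). ∎

When a good set $A$ is fixed, we say that *$e$ halts on $\sigma$* if $\Phi_e^{(A\restriction|\sigma|)\oplus\sigma}{\downarrow}$.

Call a principle **solvable in $W$** if, for every good $A$, every $A$-computable instance has a solution $S$ such that $A\oplus S$ is good.

**Lemma 3.** *Weak König's lemma is solvable in $W$.*

*Proof.* We follow the proof of the low basis theorem [13]. Let $T$ be an infinite $A$-computable binary tree. For $\rho\in2^b$, let $T_\rho$ consist of the nodes of $T$ on which no $e<b$ with $\rho(e)=1$ halts.

Infinitude of $T_\rho$ is $\Pi_1(A)$. So there is a lexicographically greatest $\rho_b\in2^b$ for which $T_{\rho_b}$ is infinite. The strings $\rho_b$ extend one another.

If $\rho_{e+1}(e)=0$, then $T_{\rho_e{}^\frown1}$ is finite. Hence there is a $t$ such that $e$ halts on every node of $T_{\rho_e}$ of length $t$. If $A$ reflects at $n$, and $M_n$ contains $e$ and the parameters of $T$, then Lemma 2(1) gives such a $t$ in $M_n$.

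Let $e_x$ be the machine that halts exactly when bit $x$ of its second oracle is 1. Given $l$, take $b$ above all $e_x$ with $x<l$. Some $\sigma\in2^l$ has extensions of all greater lengths in $T_{\rho_b}$. Any such $\sigma$ satisfies

$$\sigma(x)=1\iff\rho_b(e_x)=0\qquad(x<l).$$

So $\sigma$ is unique and independent of $b$. These strings form an amenable path $P$ through every $T_{\rho_b}$.

If $e$ halts on an initial segment of $P$, then $\rho_{e+1}(e)=0$. Thus $A\oplus P$ reflects at every sufficiently large $n$ at which $A$ reflects. ∎

### 3.3 Building good sets

Fix a good $A$. Write $\sigma\le_X\rho$ if $\rho$ extends $\sigma$ and every new 1 of $\rho$ is at a position in $X$.

The pair $(\sigma,X)$ *excludes* $e$ if $e$ halts on no $\rho\ge_X\sigma$. It *settles* $n$ if every $e\in M_n$ either is excluded or halts on an initial segment of $\sigma$ of length in $M_n$.

**Lemma 4.** *Suppose that $(\sigma_k,X_k)_{k\in\omega}$ has the following properties:*

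- *the sets $X_k$ are unbounded and decreasing;*
- *$\sigma_k\le_{X_k}\sigma_{k+1}$, and the lengths $|\sigma_k|$ are cofinal in $M$;*
- *infinitely many $n$ are settled by some $(\sigma_k,X_k)$.*

*Then $S=\bigcup_k\sigma_k$ is unbounded, $A\oplus S$ is good, and $S\setminus[0,|\sigma_k|)\subseteq X_k$ for all $k$.*

*Proof.* The set $S$ is amenable, and $\sigma_k\le_{X_k}S{\restriction}t$ for $t\ge|\sigma_k|$. So an excluded machine halts on no initial segment of $S$. It follows that $A\oplus S$ reflects at each settled $n$.

The machine that searches for an element of $S$ above a given bound is never excluded, because every $X_k$ is unbounded. Hence it halts. ∎

**Lemma 5.** *Let $X_0\supseteq X_1\supseteq\cdots$ be an ω-sequence in $W$ of unbounded $A$-computable sets. There is an unbounded $S$ such that $A\oplus S$ is good and every $S\setminus X_k$ is bounded.*

*Proof.* Let $\sigma_0$ be empty. Given $\sigma_k$, take $n>k$ such that $A$ reflects at $n$ and $M_n$ contains $\sigma_k$ and the parameters of $X_k$. Fix $b\in M\setminus M_n$.

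Put $\rho_0=\sigma_k$. For $e<b$, search for a string $\rho\ge_{X_k}\rho_e$ of length less than $b$ on which $e$ halts. Let $\rho_{e+1}$ be the first such string in length-lexicographic order, or $\rho_e$ if there is none. This recursion uses only coded data, so it can be carried out in $M$, and the resulting sequence is coded.

Suppose $e,\rho_e\in M_n$. By Lemma 2(1), we have $\rho_{e+1}\in M_n$, and if the search fails then $(\rho_e,X_k)$ excludes $e$. Induction in $M_n$, justified by (M2), now gives $\rho_e\in M_n$ for all $e\in M_n$.

Let $\sigma_{k+1}$ be $\rho_b$ padded with zeros to length $b$. Then $(\sigma_{k+1},X_{k+1})$ settles $n$. Apply Lemma 4. ∎

**Lemma 6.** *Let $N\in M$ be nonstandard, and let $s\in2^\omega\cap W$. There are a good $A_0$ and an $A_0$-computable $f:M\to2^N$ such that, for each $m\in\omega$, the string $f(x)$ extends $s{\restriction}m$ for all sufficiently large $x$.*

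*Proof.* Let $h(y)$ be the string of the $N$ least significant binary digits of $y$. Apply Lemma 5 with $A=\emptyset$ and $X_m=\{y:h(y)\supseteq s{\restriction}m\}$. Put $A_0=\emptyset\oplus S$. By Lemma 2(2), the set $S$ has an $A_0$-computable increasing enumeration with domain $M$. Compose this enumeration with $h$. ∎

**Lemma 7.** *Let $\mathcal P$ consist of some of WKL, CRT²₂ and CADS, each solvable in $W$. Let $A_0$ be good, and let $\theta(X)$ be arithmetical, with number parameters and $A_0$-computable set parameters. Suppose that $M\models\theta(X)$ whenever $X$ and $A_0$ are computable from a common good set.*

*Then some model of RCA₀ + $\mathcal P$ satisfies $\forall X\,\theta(X)$, for suitable values of the parameters.*

*Proof.* Expand the two-sorted structure consisting of $M$ and its power set in $W$ by a predicate for the good sets. Take a countable elementary substructure $(M^*,\mathcal S^*)$ containing $A_0$ and the parameters.

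By elementarity and bookkeeping, choose good sets $A_{i+1}=A_i\oplus S_i$ in $\mathcal S^*$ so that every instance in $\mathcal S^*$ computable from some $A_i$ is solved by some $S_j$. Let $\mathcal X$ consist of the members of $\mathcal S^*$ computable from some $A_i$, identified with their traces on $M^*$.

Arithmetical statements about these sets have the same truth values in $M^*$ and in $M$. By Lemma 2(2), the structure $(M^*,\mathcal X)$ is an increasing union of models of RCA₀ with the same first-order part, so it satisfies RCA₀. It satisfies $\mathcal P$ and $\forall X\,\theta(X)$ by construction. ∎

## 4. Solving CRT²₂

A *chain* is a decreasing ω-sequence in $W$ of nonempty coded sets. Consider two properties of $W$.

**(H1)** For every chain $(T_m)$ and every nonstandard $d\in M$, there is a coded sequence $(\pi_i)_{i<d}$ such that each $T_m$ contains some $\pi_i$.

**(H2)** For every chain $(T_m)$ and every coded $E:T_0\times T_0\to2$, there is a chain $(U_m)$ with $U_m\subseteq T_m$ such that, for each $i\in U_0$, the function $E(i,\cdot)$ is constant on some $U_m$.

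**Theorem 8.** *If $W$ satisfies (H1) and (H2), then CRT²₂ is solvable in $W$.*

Fix a good $A$ and an $A$-computable $c:[M]^2\to2$. Fix a nonstandard $d\in M_0$, and let $D$ be the set of strings of length $d$.

At each stage, (H1) reduces the behaviour of the future elements of the solution to $d$ patterns. We then add a block of elements whose interaction with these patterns is described by a single $d\times d$ matrix. Property (H2) stabilizes that matrix.

### 4.1 Auxiliary colourings

We first construct functions $Z_w:M\to D$ for $w\in M$. Regard $w$ as a pair $\langle h,e\rangle$, where $h\le w$. Say that $w$ *accepts* $\zeta\in D^l$ if machine $e$ halts within $l$ steps using only the oracles

$$A{\restriction}l,\qquad(Z_v{\restriction}l)_{v<h},\qquad\zeta.$$

We require, for all $w$ and $l$:

$$\text{if $w$ accepts }Z_w{\restriction}l,\text{ then $w$ accepts every }\zeta\in D^l.\tag{2}$$

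For any $t\in M$, the requirements with $w,l<t$ can be met simultaneously. Indeed, choose $Z_w{\restriction}t$ by recursion on $w<t$, so that its longest initial segment not accepted by $w$ is as long as possible.

The families satisfying (2) are therefore coded by the paths through an infinite $A$-computable binary tree. By Lemma 3, fix such a family $\mathbf Z$ for which $B=A\oplus\mathbf Z$ is good.

Call a set *admissible* if it is computable from $A$ and $(Z_v)_{v<h}$ for some $h\in M$. A *condition* is a pair $(\sigma,(X_m)_{m\in\omega})$, where $\sigma$ is a string and the $X_m$ are decreasing, unbounded and admissible.

### 4.2 The extension lemma

**Lemma 9.** *Let $(\sigma,(X_m))$ be a condition. For every sufficiently large $n$ at which $B$ reflects, there is a condition $(\sigma',(X'_m))$ such that:*

1. *$\sigma\le_{X_0}\sigma'$, $|\sigma'|\notin M_n$, and $X'_m\subseteq X_{m+1}$ for all $m$;*
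2. *$(\sigma',X'_0)$ settles $n$;*
3. *if $x\ge|\sigma|$ and $\sigma'(x)=1$, then $c(x,\cdot)$ is constant on some $X'_m$.*

*Proof.* Let $X_0$ be computable from $A$ and $(Z_v)_{v<h_0}$. Take $n$ such that $B$ reflects at $n$ and $M_n$ contains $\sigma$, $h_0$ and an index for this computation. Fix $b\in M\setminus M_n$.

**Patterns.** For $y>b$, put

$$\pi(y)=\big((c(x,y))_{x<b},\ (Z_w(y))_{w<b}\big).$$

By Lemma 2(2), the sets

$$T_m=\{\pi(y):y\in X_m,\ y>\max(b,a_m)\}$$

form a chain. Take $(\pi_i)_{i<d}$ as in (H1). We may assume that every $\pi_i$ lies in $T_0$. Write $\pi_i=(c_i,z_i)$, with $c_i\in2^b$ and $z_i\in D^b$. Define $\gamma:[0,b)\to D$ by

$$\gamma(x)(i)=c_i(x).$$

**States and tasks.** A *side* is a pair $(u,H)$, where $u\in D^d$ and $H\subseteq[0,d)$ is coded. A *state* is a coded object consisting of a string $\sigma_{u,H}$ for each side, together with a set $L\subseteq[0,b)$. A state determines the sets

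$$R_i=\{x\in X_0:Z_w(x)=z_i(w)\text{ for all }w\in L\},\qquad R_H=\bigcup_{i\in H}R_i.$$

In the initial state, all the strings equal $\sigma$, and $L=\emptyset$.

A *task* is a coded function $u\mapsto(H_u,e_u)$ on $D^d$, where $H_u\subseteq[0,d)$ and $e_u\in M$.

Given a state and a task, call $\zeta\in D^l$ *successful* if there are $u$ and $\rho\supseteq\sigma_{u,H_u}$ such that $|\rho|\le l$, the machine $e_u$ halts on $\rho$, and each position $x$ of a new 1 of $\rho$ satisfies

$$\exists i\in H_u\ \big(x\in R_i\text{ and }\zeta(x)=u(i)\big).\tag{3}$$

Extensions of successful sequences are successful.

The *query* of the state and task is $w=\langle h,e\rangle$. Here $h$ is the least number that is at least $h_0$ and exceeds every member of $L$. The machine $e$ searches for a successful initial segment of its last oracle, using $A$ and $(Z_v)_{v<h}$.

The query is a fixed primitive recursive function of $d$, the state, the task, $h_0$, the index of $X_0$, and the values $z_i(v)$ for $i<d$ and $v\in L$. If the state and task lie in $M_n$, then so do all these data, and hence so does the query.

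**The recursion.** We perform steps $j<b$. If $j$ does not code a task, do nothing. Otherwise use that task and the current state, as follows.

- *Case 1: for some $l<b$, every $\zeta\in D^l$ is successful.* Take the least such $l$, and the least witnesses $(u,\rho)$ for $\gamma{\restriction}l$. Replace $\sigma_{u,H_u}$ by $\rho$.
- *Case 2: otherwise.* Let $w$ be the query. If $w<b$, add $w$ to $L$, and define $u$ by $u(i)=z_i(w)$. If $w\ge b$, do nothing.

Whenever a step selects a $u$, we say that it *treats* $(u,H_u,e_u)$.

The recursion uses only the coded data $A{\restriction}b$, $X_0{\restriction}b$, $(Z_v{\restriction}b)_{v<b}$ and $(\pi_i)_{i<d}$, together with number parameters. So it can be carried out in $M$, and its whole run is coded. During the run, the strings grow and the sets $R_i$ shrink.

**Claim 1.** *Every state reached at a step in $M_n$ belongs to $M_n$. Every task $j\in M_n$ treats a triple $(u,H,e)$ such that, after step $j$, either $e$ halts on $\sigma_{u,H}$ or $(\sigma_{u,H},R_H)$ excludes $e$.*

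Suppose that the task $j$ and the current state lie in $M_n$. The property "every $\zeta\in D^l$ is successful" is $B$-computable in $l$, with parameters in $M_n$.

If this property holds for some $l\in M$, then by Lemma 2(1) it holds for some $l\in M_n$. So Case 1 applies, the new state is in $M_n$, and $e_u$ halts on the new string.

Otherwise Case 2 applies. The query $w$ lies in $M_n$, so $w<b$ and the new state is in $M_n$. For every $l$ there is an unsuccessful $\zeta\in D^l$, and $w$ does not accept it. By (2), $w$ accepts no initial segment of $Z_w$. Hence no initial segment of $Z_w$ is successful.

After $w$ is added to $L$, every $x\in R_i$ satisfies $Z_w(x)=z_i(w)=u(i)$. If $e_u$ halted on some $\rho\ge_{R_{H_u}}\sigma_{u,H_u}$, then $(u,\rho)$ would witness that $Z_w{\restriction}|\rho|$ was successful for the old state. So $e_u$ is excluded.

Induction on $j\in M_n$, using (M2) for the coded run, shows that the states remain in $M_n$. This proves Claim 1.

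**Claim 2.** *There is a $u\in D^d$ such that, for every coded $H\subseteq[0,d)$ and every $e\in M_n$, some step in $M_n$ treats $(u,H,e)$.*

Suppose not. Expand $M_n$ by the trace of the coded relation "step $j$ treats $(u,H,e)$". In this structure, define a function sending each $u\in D^d$ to the least pair $(H_u,e_u)$ for which $(u,H_u,e_u)$ is never treated. By (M2), this function is well defined and is coded by some $j\in M_n$. But step $j$ treats one of these triples. This contradiction proves Claim 2.

**The new condition.** Fix $u$ as in Claim 2. Apply (H2) to the chain $I_m=\{i<d:\pi_i\in T_m\}$ and the function

$$E(i,i')=u(i)(i').$$

This gives a chain $U_m\subseteq I_m$. Put $H=U_0$. Let $\sigma'$ be the final value of $\sigma_{u,H}$, padded with zeros to length $b$. Let

$$X'_m=\{y\in X_{m+1}:y>b\text{ and }\pi(y)=\pi_i\text{ for some }i\in U_m\}.$$

These sets are admissible and decreasing. To see that $X'_m$ is unbounded, take $m'>m$ and $i\in U_{m'}$. Then $\pi_i\in T_{m'}$, which gives an element of $X'_m$ above $a_{m'}$. So we have a condition, and assertion 1 holds.

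For assertion 2, let $e\in M_n$, and consider the state after a step in $M_n$ that treats $(u,H,e)$. If $e$ halts on the current $\sigma_{u,H}$, then this string is an initial segment of $\sigma'$ lying in $M_n$, as required.

Otherwise the current pair $(\sigma_{u,H},R_H)$ excludes $e$. All later 1s on this side lie in the current $R_H$, by (3). Also $X'_0\subseteq R_H$, because $\pi(y)=\pi_i$ implies $Z_w(y)=z_i(w)$ for every $w<b$. Hence $(\sigma',X'_0)$ excludes $e$.

For assertion 3, let $x$ be the position of a new 1 of $\sigma'$. It was added in Case 1, so (3) gives $\gamma(x)=u(i)$ for some $i\in H$. Choose $m$ such that $E(i,\cdot)$ is constant on $U_m$. If $y\in X'_m$, say $\pi(y)=\pi_{i'}$ with $i'\in U_m$, then

$$c(x,y)=c_{i'}(x)=\gamma(x)(i')=E(i,i').$$

So $c(x,\cdot)$ is constant on $X'_m$. ∎

**Proof of Theorem 8.** Start with the empty string and $X_m=M$ for all $m$. Apply Lemma 9 repeatedly, with increasing $n$, to obtain conditions $(\sigma_k,(X^k_m)_m)$ for $k\in\omega$. Lemma 4, applied to the pairs $(\sigma_k,X^k_0)$, gives an unbounded $S$ with $A\oplus S$ good.

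For each $x\in S$, the function $c(x,\cdot)$ is constant on some $X^k_m$. This set contains $X^{k+m}_0$, and therefore contains all sufficiently large elements of $S$. So $c$ is stable on $S$. ∎

## 5. Sacks forcing and Theorem B

Let $W=V[s]$, where $s$ is generic for Sacks forcing, that is, forcing with perfect subtrees of $2^{<\omega}$. We use two standard results.

**Fusion** [12, Chapter 15]. Suppose that $p$ forces $\dot F:\omega\to M$. There are $q\le p$, a family $(F_\sigma)_{\sigma\in2^{<\omega}}$ in $V$, and a name $\dot r$ for a real such that:

- $q$ forces that $\dot r\notin V$ and that $\dot F(m)=F_{\dot r\restriction m}$ for all $m$;
- for every perfect tree $Q\in V$, some extension of $q$ forces that $\dot r$ is a path through $Q$.

Here $\dot r$ records the directions taken by the generic real at the splitting nodes of $q$. In particular, every countable subset of $M$ in $W$ is contained in a set that is countable in $V$.

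**Milliken's theorem for pairs** [16]. Colour the pairs of distinct strings of equal length in $2^{<\omega}$ with finitely many colours. Then there is a map $\varphi:2^{<\omega}\to2^{<\omega}$ such that:

- $\varphi(\sigma)^\frown i\subseteq\varphi(\sigma^\frown i)$ for $i<2$;
- strings of equal length have images of equal length;
- all pairs $\{\varphi(\sigma),\varphi(\sigma')\}$ with $\sigma\ne\sigma'$ and $|\sigma|=|\sigma'|$ have the same colour.

This is the case of strong subtrees of height two, since such a subtree consists of a pair of this kind and its meet.

**Lemma 10.** *$W$ satisfies (H1), (H2) and the following.*

**(H3)** *If $a\ge1$ and $C_0\subseteq C_1\subseteq\cdots$ is an ω-sequence of coded subsets of $[0,2a)$, each of size at most $a$, then $\bigcup_mC_m\ne[0,2a)$.*

*Proof.* We argue by density in $V$, below a condition that decides the parameters $d$, $E$ or $a$.

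For (H1) and (H2), apply fusion to a name for a chain. We obtain $q$, $\dot r$ and coded sets $T_\sigma$. Every $\sigma$ can be forced to be an initial segment of $\dot r$. So the $T_\sigma$ are nonempty and decrease as $\sigma$ is extended. Choose $t_\sigma\in T_\sigma$.

*(H1).* Since $d$ is nonstandard, any finitely many of the $t_\sigma$ occur in a coded sequence of length $d$ from $T_\emptyset$. By (M1), one such sequence contains all of them. The condition $q$ forces that this sequence meets every member of the chain.

*(H2).* Colour a pair $\sigma<_{\rm lex}\sigma'$ of equal length by

$$\big(E(t_\sigma,t_{\sigma'}),\ E(t_{\sigma'},t_\sigma)\big).$$

Take $\varphi$ from Milliken's theorem, with constant colour $(\alpha,\beta)$. It preserves the lexicographic order on each level.

Fix a nonstandard $d$. Consider the following requirements on a pair $(k,g)$, where $k\le d$ and $g:2^k\to T_\emptyset$ is coded:

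- if $\tau<_{\rm lex}\tau'$ in $2^k$, then $E(g(\tau),g(\tau'))=\alpha$ and $E(g(\tau'),g(\tau))=\beta$;
- for each $m\in\omega$: $k\ge m$, and $g(\tau)\in T_{\varphi(\tau\restriction m)}$ for all $\tau\in2^k$.

Each requirement defines a coded set of pairs. Any finitely many are met by a large standard $k$ and $g(\tau)=t_{\varphi(\tau)}$. By (M1), some pair $(k,g)$ meets them all.

Extend $q$ to force that $\dot r$ is a path through the perfect tree generated by the range of $\varphi$. In the resulting extension, $r=\bigcup_m\varphi(r'{\restriction}m)$ for a real $r'\notin V$. Put

$$U_m=\{g(\tau):\tau\in2^k,\ \tau\supseteq r'{\restriction}m\}.$$

These sets form a chain, and

$$U_m\subseteq T_{\varphi(r'\restriction m)}\subseteq T_{r\restriction m}=T_m.$$

Let $i=g(\tau)\in U_0$. The restriction of $\tau$ to $\omega$ lies in $V$, so $\tau{\restriction}m\ne r'{\restriction}m$ for some $m$. All extensions of $r'{\restriction}m$ lie lexicographically on the same side of $\tau$. Hence $E(i,\cdot)$ is constant on $U_m$.

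*(H3).* Fusion gives sets $C_\sigma\subseteq[0,2a)$ of size at most $a$, which increase as $\sigma$ is extended. Let $G_m$ be the coded set of all $z<2a$ such that $z\notin C_\sigma$ for at least half of the strings $\sigma\in2^m$. Counting pairs shows that $G_m\ne\emptyset$, and monotonicity gives $G_{m+1}\subseteq G_m$.

By (M1), choose $z\in\bigcap_mG_m$. The paths through the tree $\{\sigma:z\notin C_\sigma\}$ have measure at least $1/2$, so this tree has a perfect subtree $Q$. A condition forcing $\dot r$ to be a path through $Q$ forces $z\notin\bigcup_mC_m$. ∎

**Proof of Theorem B.** WKL and CRT²₂ are solvable in $W$, by Lemma 3, Theorem 8 and Lemma 10. Take $A_0$ and $f:M\to2^N$ from Lemma 6 for the real $s$. Let $A$ be any good set that computes $A_0$.

*WPHP holds relative to $A$.* By Lemma 2(3), a $\Sigma_2(A)$ injection from $[0,2a)$ into $[0,a)$ would be an increasing union of coded partial injections. Their domains would contradict (H3).

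*A fixed instance of Σ⁰₂-separation has no $\Delta_2(A)$ solution.* A *test of level $l$* is a coded function $Y:2^l\to2$, where $l\le N$. Let $\mathcal T$ be the coded set of all tests. For $i<2$, let $P_i$ consist of the tests $Y$ for which

$$\exists\tau\in\operatorname{dom}Y\ \big(Y(\tau)=i\text{ and }\tau\subseteq f(x)\text{ for all sufficiently large }x\big).$$

The sets $P_0$ and $P_1$ are disjoint and $\Sigma_2(A_0)$. A test $Y$ of standard level $l$ belongs to $P_{Y(s\restriction l)}$.

Suppose that $\chi:\mathcal T\to2$ is $\Delta_2(A)$ and has value $i$ on $P_i$. By Lemma 2(3), $\chi$ is the union of coded partial functions $C_m$. There is a family $\mathcal C$ of coded partial functions on $\mathcal T$, countable in $V$, that contains every $C_m$.

Call $C\in\mathcal C$ *thin* if the proportion of tests of level $l$ that lie in $\operatorname{dom}C$ tends to 0 as $l\to\infty$ in $\omega$.

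Every $C_m$ is thin. To see this, consider the set of reals $r$ such that $Y(r{\restriction}l)=C_m(Y)$ for all standard $l$ and all $Y\in\operatorname{dom}C_m$ of level $l$. This closed set has a code in $V$ and contains $s\notin V$, so it is infinite. Thus, for each $j\in\omega$ and all large $l\in\omega$, it has $j$ members with distinct restrictions to $l$. Every test of level $l$ in $\operatorname{dom}C_m$ is constant on these $j$ strings. The proportion of such tests is at most $2^{1-j}$.

The sets $\mathcal T\setminus\operatorname{dom}C$, for thin $C\in\mathcal C$, form a countable family in $V$ with the finite intersection property. By (M1), some test lies outside every $\operatorname{dom}C_m$. This contradicts the totality of $\chi$.

Using a universal $\Sigma^0_2$ formula, we can express both conclusions, together with the disjointness of $P_0$ and $P_1$, in the form $\forall X\,\theta(X)$. Lemma 7 gives a model of WKL₀ + WPHP + CRT²₂ in which Σ⁰₂-separation fails. Since COH implies Σ⁰₂-separation over RCA₀ [2], both COH and BW_weak fail there. ∎

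## 6. Cohen forcing and Theorem C

Now let $W$ be obtained from $V$ by adding $|M|^+$ Cohen reals, and let $s$ be the first of them. By the countable chain condition [12, Chapter 14], we have $|M|<2^{\aleph_0}$ in $W$. Moreover, every countable subset of $M$ in $W$ is contained in a set that is countable in $V$.

**Lemma 11.** *CADS is solvable in $W$.*

*Proof.* Let $A$ be good, and let $\prec$ be an $A$-computable linear order on $M$. Call a set *large* if it is $A$-computable, $\prec$-convex, and unbounded in the usual order of $M$. The set $M$ is large.

Suppose that some large $I$ has no two disjoint large subsets. Then, for each $z\in I$, one of the sets $\{y\in I:y\prec z\}$ and $\{y\in I:z\prec y\}$ is bounded. Lemma 5, with every $X_k$ equal to $I$, gives a solution after removing the bounded part outside $I$.

Otherwise, choose large sets $I_\sigma$ for $\sigma\in2^{<\omega}$ such that $I_{\sigma^\frown0}$ and $I_{\sigma^\frown1}$ are disjoint subsets of $I_\sigma$. The sets $\bigcap_mI_{r\restriction m}$, for $r\in2^\omega$, are pairwise disjoint subsets of $M$. Since $|M|<2^{\aleph_0}$, one of them is empty.

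Apply Lemma 5 to the corresponding sequence $(I_{r\restriction m})_m$, obtaining $S$. Each $z\in M$ lies outside some $I_{r\restriction m}$. By convexity, that set lies entirely on one side of $z$, and so do all sufficiently large elements of $S$. ∎

Take $A_0$ and $f:M\to2^N$ from Lemma 6 for the real $s$. Define a coded function $E:2^N\times2^N\to2$ as follows. Put $E(u,u)=0$. If $u\ne v$, let $j$ be the first position where they differ. Let $l<N$ be the length of the maximal, possibly empty, block of 1s in $u$ starting at position $j+1$, and put $E(u,v)=v(l)$. Finally, define

$$c(x,y)=E(f(x),f(y))\qquad(x<y).$$

**Lemma 12.** *If $A$ is good and computes $A_0$, then $c$ is not stable on any unbounded $A$-computable set $S$.*

*Proof.* By Lemma 2(2), the sets

$$U_m=\{f(y):y\in S,\ y\ge a_m\}$$

are coded. Each contains an extension of every finite initial segment of $s$.

Say that a coded $Y\subseteq2^N$ is *dense above* $\sigma\in2^{<\omega}$ if every standard extension of $\sigma$ has an extension in $Y$. For fixed $Y$, consider the strings $\sigma$ such that $Y$ either is dense above $\sigma$ or contains no extension of $\sigma$. They form a dense subset of Cohen forcing that belongs to $V$. By genericity, each $U_m$ is therefore dense above some initial segment of $s$. Fix $j\in\omega$ such that $U_0$ is dense above $s{\restriction}j$.

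Take a family of coded subsets of $2^N$, countable in $V$, that contains every $U_m$. Let $\mathcal Y$ consist of those of its members that are dense above some standard extension of $s{\restriction}(j+1)$. This definition uses only finitely many bits of $s$, so $\mathcal Y\in V$. It still contains every $U_m$.

Say that $u$ *splits* $Y$ if $E(u,\cdot)$ takes both values on $Y$. We claim that any finitely many $Y_1,\dots,Y_p\in\mathcal Y$ are split by a common $u\in U_0$.

Let $Y_i$ be dense above $\sigma_i\supseteq s{\restriction}(j+1)$, and choose a standard $l\ge\max_i|\sigma_i|$. By density, there is a $u\in U_0$ extending

$$(s{\restriction}j)^\frown(1-s(j))^\frown1^l{}^\frown0.$$

For every $v\supseteq\sigma_i$ we have $E(u,v)=v(l)$. Since $Y_i$ is dense above $\sigma_i$, both values occur on $Y_i$. This proves the claim.

By (M1), a single $u\in U_0$ splits every member of $\mathcal Y$, and hence every $U_m$. Choose $x\in S$ with $f(x)=u$. Then $c(x,\cdot)$ takes both values at arbitrarily large elements of $S$. ∎

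**Proof of Theorem C.** WKL and CADS are solvable in $W$, by Lemmas 3 and 11. Let $\theta(X)$ say that $c$ is a 2-colouring of pairs and that $X$ is not an unbounded set on which $c$ is stable. By Lemmas 12 and 7, there is a model of WKL₀ + CADS in which CRT²₂ fails. ∎
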